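\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\roman*),topsep=2pt,itemsep=0pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\pmw}{\operatorname{pmw}}
\newcommand{\por}{\operatorname{mp}}
\newcommand{\Mpmw}[1]{#1\text{-}\mathrm{pmw}}
\newcommand{\Mten}{\mathcal{M}_{10}}

\title{Short proofs for perfect matching width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giannopoulou, Hatzel and Wiederrecht proved that taking a matching minor at most doubles the perfect matching width of a graph, and that the bricks and braces determine this width up to a factor of two.
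They also characterised the braces of perfect matching width two and the bipartite graphs of $M$-perfect matching width two.
We give short proofs of all of these results.
The bounds follow from a single inequality, which is obtained by following one alternating path.
The characterisations are derived from Hall-type conditions, and no structure theorem for braces is needed.
\end{abstract}

\section{Introduction}

Perfect matching width was defined by Norine~\cite{Nor05} as a counterpart of treewidth in matching theory.
To be useful there it has to respect the two basic reductions of that theory, matching minors and tight cut contractions.
Hatzel, Rabinovich and Wiederrecht~\cite{HRW19} showed, by passing to digraphs, that in bipartite graphs a matching minor has at most twice the width of its host.
Giannopoulou, Hatzel and Wiederrecht~\cite{GHW25} extended this to all matching covered graphs and went on to describe the graphs of small width.
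The purpose of this paper is to simplify the proofs of their main results, which we now list.

\begin{theorem}\label{thm:minor}
If $G$ has a perfect matching and $H$ is a matching minor of $G$, then $\pmw(H)\le 2\pmw(G)$.
\end{theorem}

\begin{theorem}\label{thm:bricks}
If $G$ is matching covered and $k$ is the largest perfect matching width of a brick or brace of $G$, then $k/2\le\pmw(G)\le k$.
\end{theorem}

The proof in~\cite{GHW25} first converts a decomposition into one that is adapted to a perfect matching $M$, using a theorem from~\cite{HRW19}.
It then orients the decomposition tree to find a place for each contraction vertex, and uncrosses cuts.
In Section~\ref{sec:minors} we work with the given decomposition instead.
We add to the porosity of a cut the number of edges of $M$ in it, and observe that this sum never increases.
It starts at no more than twice the width, which explains the factor two.

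Section~\ref{sec:braces} treats braces of width two.
The \emph{bipartite ladder} $L_n$ has colour classes $\{v_1,\dots,v_n\}$ and $\{u_1,\dots,u_n\}$, and $v_iu_j$ is an edge exactly when $j\le i+2$.

\begin{theorem}\label{thm:ladder}
For a brace $B$ with colour classes $V_1,V_2$ of size $n\ge3$ the following are equivalent.
\begin{enumerate}
\item $\pmw(B)=2$.
\item $V_1$ has an ordering $v_1,\dots,v_n$ with $|N(\{v_1,\dots,v_i\})|\le i+2$ for all $i$.
\item $B$ is isomorphic to a spanning subgraph of $L_n$.
\end{enumerate}
Moreover, one can test this in polynomial time and find a decomposition of width two if there is one.
\end{theorem}

Condition ii) says that $B$ has \emph{matching elimination width} two in the sense of~\cite{GHW25}.
There the theorem rests on an analysis of odd edges in cubic trees and of decompositions of $k$-extendable graphs.
We only need that a shore of the decomposition can be shrunk two vertices at a time.

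The last result is proved in Section~\ref{sec:Mwidth}.
The \emph{cube} is $K_{4,4}$ minus a perfect matching, and the M\"obius ladder $\Mten$ is a cycle of length ten together with its five long diagonals.

\begin{theorem}\label{thm:Mwidth}
For a bipartite graph $B$ with a perfect matching the following are equivalent.
\begin{enumerate}
\item $\Mpmw{M}(B)\le2$ for some perfect matching $M$.
\item $\Mpmw{M}(B)\le2$ for every perfect matching $M$.
\item Neither the cube nor $\Mten$ is a matching minor of $B$.
\item Every brace of $B$ is $K_2$, $C_4$ or $K_{3,3}$.
\end{enumerate}
\end{theorem}

In~\cite{GHW25} the first two conditions are written with equality.
This is the same statement if $B$ has at least two perfect matchings; otherwise the width is one (see the end of Section~\ref{sec:Mwidth}).
The substantial step is that every brace on at least eight vertices contains the cube or $\Mten$.
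It is derived in~\cite{GHW25} from two theorems of McCuaig~\cite{McC01,McC04}, and we replace these by a direct argument.
Apart from standard properties of tight cuts and the classical criteria in Theorem~\ref{thm:hall}, the paper is self-contained.

\subsection{Preliminaries}

Graphs are finite and simple.
We write $N(S)$ for the set of neighbours of a vertex set $S$, $\overline X$ for the complement of $X\subseteq V(G)$, and $\partial_G(X)$ for the set of edges between $X$ and $\overline X$.
The sets $X$ and $\overline X$ are the \emph{shores} of this cut.
Its \emph{porosity} $\por_G(X)$ is the maximum of $|M\cap\partial_G(X)|$ over all perfect matchings $M$ of $G$.
A connected graph is \emph{matching covered} if it has an edge and each of its edges lies in a perfect matching.

A subgraph $H$ of $G$ is \emph{$M$-conformal} if the perfect matching $M$ contains perfect matchings of both $H$ and $G-V(H)$.
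It is \emph{conformal} if this holds for some $M$.
The graph $G/Z$ arises by identifying the vertices of $Z$ and removing loops and parallel edges.
If $Z$ consists of a vertex of degree two and its neighbours, this is a \emph{bicontraction}.
The \emph{matching minors} of $G$ are the graphs obtained from conformal subgraphs by bicontractions.
This relation is transitive.

A \emph{decomposition} of $G$ is a tree $T$ whose leaves are the vertices of $G$ and whose other vertices have degree three.
Each edge of $T$ splits $V(G)$ into two sets, which we call \emph{shores} of $T$.
Note that every shore with at least two vertices is the disjoint union of two shores.
The \emph{width} of $T$ is the largest porosity of a shore, and the \emph{perfect matching width} $\pmw(G)$ is the least width of a decomposition.

An edge of $T$ is \emph{inner} if neither end is a leaf.
We call $T$ an \emph{$M$-decomposition} if no edge of the perfect matching $M$ joins the two shores of an inner edge.
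For $|V(G)|\ge4$ this means that the ends of each edge of $M$ have a common neighbour in $T$.
The least width of an $M$-decomposition is the \emph{$M$-perfect matching width} $\Mpmw{M}(G)$.

To \emph{restrict} $T$ to a set $U$ of at least two leaves, take the smallest subtree containing $U$ and suppress its vertices of degree two.
Each shore of the result is $X\cap U$ for a shore $X$ of $T$, and inner edges come from inner edges.

\subsubsection*{Tight cuts and braces}

A cut of a matching covered graph $G$ is \emph{tight} if it contains exactly one edge of every perfect matching, and \emph{trivial} if one of its shores is a single vertex.
If $\partial_G(Z)$ is tight, then $G/Z$ is matching covered, and the tight cuts of $G/Z$ are precisely those of its cuts that are tight in $G$.
A matching covered graph whose tight cuts are all trivial is a \emph{brace} if it is bipartite and a \emph{brick} if not.
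Replacing $G$ by $G/Z$ and $G/\overline Z$ for a non-trivial tight cut, and repeating this, produces the \emph{bricks and braces of $G$}.
By a theorem of Lov\'asz~\cite{Lov87} they do not depend on the choices made.

Let $B$ be bipartite.
The colour classes split a set $X\subseteq V(B)$ into its \emph{minority} $S$ and its \emph{majority} $R$, where $|S|\le|R|$ and ties are broken arbitrarily.
If a perfect matching $M$ has $j$ edges from $S$ to $\overline X$, then
\begin{equation}\label{eq:count}
|M\cap\partial_B(X)|=2j+|R|-|S|.
\end{equation}
So, if $B$ is matching covered, $\partial_B(X)$ is tight if and only if $|R|=|S|+1$ and $N(S)\subseteq R$.

\begin{theorem}[\cite{LP86,Plu86}]\label{thm:hall}
Let $B$ be bipartite with both colour classes of size $n\ge3$, and let $V$ be either class.
\begin{enumerate}
\item $B$ is matching covered if and only if $|N(S)|\ge|S|+1$ for all $S\subseteq V$ with $1\le|S|\le n-1$.
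\item $B$ is a brace if and only if $|N(S)|\ge|S|+2$ for all $S\subseteq V$ with $1\le|S|\le n-2$.
\item If $B$ is a brace, then any two disjoint edges lie in a common perfect matching.
\end{enumerate}
\end{theorem}

In particular, the braces on at most six vertices are $K_2$, $C_4$ and $K_{3,3}$, and both the cube and $\Mten$ are braces.

\section{Matching minors and tight cut contractions}\label{sec:minors}

In this section we prove Theorems~\ref{thm:minor} and~\ref{thm:bricks}.
Bicontractions and tight cut contractions are handled together.

\subsection{A monotone quantity}

Call $Z\subseteq V(G)$ \emph{shrinkable} if $G[Z]-z$ has a perfect matching for every $z\in Z$ that has a neighbour in $\overline Z$.
The three vertices of a bicontraction form a shrinkable set, and so does a shore of a tight cut in a matching covered graph.
If $Z$ is shrinkable, every perfect matching of $G/Z$ \emph{lifts} to $G$: replace its edge at the contraction vertex by a corresponding edge $zw$ of $G$ with $z\in Z$, and add a perfect matching of $G[Z]-z$.

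Let $M$ be a perfect matching of $G$.
A pair $(H,M')$ is a \emph{reduction} of $(G,M)$ in each of the following two cases.
\begin{enumerate}[label=\alph*)]
\item $H$ is an $M$-conformal subgraph of $G$, and $M'=M\cap E(H)$.
\item $H=G/Z$, where $Z$ is shrinkable and $M$ has exactly one edge $xy$ in $\partial_G(Z)$, with $x\in Z$.
We give the contraction vertex the name $x$, and $M'$ consists of the edges of $M$ that are not inside $Z$.
\end{enumerate}
This naming corresponds to the position chosen for the contraction vertex in~\cite{GHW25}.
It ensures that $V(H)\subseteq V(G)$ and that $M'\subseteq M$ is a perfect matching of $H$.
We write $(H,M')\preceq(G,M)$ if $(H,M')$ is reached from $(G,M)$ by a sequence of reductions.

\begin{observation}\label{obs:red}
If $H$ is a matching minor of $G$, then $(H,M')\preceq(G,M)$ for some $M$ and $M'$.
If $H$ is a brick or brace of a matching covered graph $G$, then such an $M'$ exists for every $M$.
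\end{observation}

\begin{proof}
For the first part, lift a perfect matching of $H$ through the bicontractions and extend it from the conformal subgraph to $G$.
For the second, use that every perfect matching meets every tight cut once.
\end{proof}

\begin{lemma}\label{lem:key}
Let $(H,M')\preceq(G,M)$, let $X\subseteq V(G)$, and let $Y=X\cap V(H)$. Then
\[
\por_H(Y)+|M'\cap\partial_H(Y)|\;\le\;\por_G(X)+|M\cap\partial_G(X)|.
\]
\end{lemma}

\begin{proof}
It is enough to consider one reduction.
Say that an edge of $G$ or $H$ \emph{crosses} if exactly one of its ends is in $X$, and let $c(F)$ be the number of crossing edges in a set $F$.
As $M'\subseteq M$, it suffices to find, for each perfect matching $F'$ of $H$, a perfect matching $F$ of $G$ with
\[
c(F')\le c(F)+c(M\setminus M').
\]
In case a) take $F=F'\cup(M\setminus M')$.
In case b) let $F$ be a lift of $F'$, in which the edge $xw\in F'$ is replaced by $zw$.
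If $z=x$, then $F'\subseteq F$ and we are done.
Otherwise, $M\setminus M'$ is a perfect matching of $G[Z]-x$ and $F$ contains one of $G[Z]-z$.
The union of these two matchings contains a path from $x$ to $z$.
Adding $zw$ gives a path from $x$ to $w$ with all edges in $(F\setminus F')\cup(M\setminus M')$.
If $xw$ crosses, then so does an edge of this path.
All other edges of $F'$ belong to $F$, and the inequality follows.
\end{proof}

\begin{corollary}\label{cor:mono}
If $(H,M')\preceq(G,M)$, then $\pmw(H)\le2\pmw(G)$ and $\Mpmw{M'}(H)\le\Mpmw{M}(G)$.
\end{corollary}

\begin{proof}
Restrict a decomposition $T$ of $G$ of width $k$ to $V(H)$.
For every shore $X$ of $T$, the right-hand side in Lemma~\ref{lem:key} is at most $2k$.
If $T$ is an $M$-decomposition, then the restriction is an $M'$-decomposition, and the right-hand side is at most $k$ for the shores of inner edges.
The shores of the remaining edges have porosity one.
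\end{proof}

Together with Observation~\ref{obs:red} this proves Theorem~\ref{thm:minor} and the lower bound in Theorem~\ref{thm:bricks}.
Shores of separating cuts are shrinkable too, so the same proof gives Theorem~\ref{thm:minor} for the more general $S$-minors (see~\cite{KLLS26} for both notions).

\subsection{Gluing along a tight cut}

The two constructions in the next lemma are those of~\cite{GHW25}.

\begin{lemma}\label{lem:glue}
Let $\partial_G(Z)$ be a non-trivial tight cut of a matching covered graph $G$ with a perfect matching $M$.
Let $(G_1,M_1)$ and $(G_2,M_2)$ be the reductions with $G_1=G/\overline Z$ and $G_2=G/Z$. Then
\begin{enumerate}
\item $\pmw(G)\le\max\{\pmw(G_1),\pmw(G_2)\}$, and
\item $\Mpmw{M}(G)\le\max\{\Mpmw{M_1}(G_1),\Mpmw{M_2}(G_2),2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every perfect matching of $G$ induces one of $G_1$, so $\por_G(X)\le\por_{G_1}(X)$ for $X\subseteq Z$.
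The same holds for $G_2$ and $X\subseteq\overline Z$.

For i), take optimal decompositions $T_1$ and $T_2$ of $G_1$ and $G_2$.
Delete the contraction vertex from each tree and join the two former neighbours.
Every edge of the new tree has a shore that is a shore of $T_1$ inside $Z$ or a shore of $T_2$ inside $\overline Z$.

For ii), let $T_i$ be an optimal $M_i$-decomposition, and let $xy$ be the edge of $M$ in the cut.
In each tree, $x$ and $y$ are leaves with a common neighbour.
Delete these leaves, identify the two common neighbours, and join the resulting vertex to a new vertex with leaves $x$ and $y$.
This is an $M$-decomposition, and each of its edges has a shore as in i) or a shore inside $\{x,y\}$.
\end{proof}

Induction with part i) gives the upper bound in Theorem~\ref{thm:bricks}, whose proof is now complete.

\section{Braces of width two}\label{sec:braces}

Throughout this section, $B$ is a brace with colour classes $V_1,V_2$ of size $n\ge3$.
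A set $X\subseteq V(B)$ is \emph{large} if $|X|\ge3$ and $|\overline X|\ge3$.
For $n\ge4$ every decomposition has a large shore, because a minimal shore with at least three vertices has at most four.

\subsection{Cuts of porosity two}

We start with a version of the imbalance lemma of~\cite{GHW25}.

\begin{lemma}\label{lem:cut}
If $X$ is large and $\por_B(X)\le2$, then its minority $S$ and majority $R$ satisfy $|R|=|S|+2$ and $N(S)\subseteq R$.
\end{lemma}

\begin{proof}
By~\eqref{eq:count} we have $|R|-|S|\le2$.
If $|R|>|S|$, then~\eqref{eq:count} also shows that no perfect matching has an edge from $S$ to $\overline X$, so $N(S)\subseteq R$.
In this case $|R|=|S|+2$, since $B$ has no non-trivial tight cut.

Suppose that $|R|=|S|$, so that $2\le|S|\le n-2$.
By~\eqref{eq:count} and Theorem~\ref{thm:hall}\,iii), no two edges from $S$ to $\overline X$ are disjoint.
As $B$ is bipartite, some vertex $z$ meets them all.
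If $z\in S$, then $N(S\setminus\{z\})\subseteq R$, and otherwise $N(S)\subseteq R\cup\{z\}$.
Both contradict Theorem~\ref{thm:hall}\,ii).
\end{proof}

\subsection{Orderings and ladders}

\begin{proof}[Proof of the equivalences in Theorem~\ref{thm:ladder}]
i)\,$\Rightarrow$\,ii).
For $n=3$ any ordering will do, so let $n\ge4$.
Fix a decomposition of width two and put $d(X)=|X\cap V_2|-|X\cap V_1|$.
By Lemma~\ref{lem:cut}, $d=\pm2$ on all large shores; in particular they have even size.

Every large shore $Y$ contains a shore $Y'$ with $|Y'|=|Y|-2$ and $d(Y')=d(Y)$.
To see this, split $Y$ into two shores.
Each of them is large or has at most two vertices.
They cannot both be single vertices, so both have even size.
Their $d$-values lie in $\{0,\pm2\}$ and sum to $\pm2$, so one of the values is zero.
That shore is not large and thus has two vertices.
Let $Y'$ be the other one.

Choose a large shore $X$; after passing to the complement if necessary, $d(X)=2$.
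Shrink both $X$ and $\overline X$ in this way until two vertices remain, and take the complements of the sets obtained from $\overline X$.
This yields shores
\[
X_0\subset X_1\subset\dots\subset X_{n-2}\qquad\text{with}\qquad |X_i\cap V_1|=i\quad\text{and}\quad|X_i\cap V_2|=i+2.
\]
Order $V_1$ so that $X_i\cap V_1=\{v_1,\dots,v_i\}$.
For $1\le i\le n-3$ the shore $X_i$ is large, so $N(\{v_1,\dots,v_i\})\subseteq X_i\cap V_2$ by Lemma~\ref{lem:cut}.
For $i\ge n-2$ the required inequality is trivial.

ii)\,$\Rightarrow$\,iii).
Number $V_2$ as $u_1,\dots,u_n$ by first appearance in $N(v_1),N(v_2),\dots$.
Then $N(v_i)\subseteq\{u_j: j\le i+2\}$.

iii)\,$\Rightarrow$\,i).
Give each of the $n$ pairs
\[
\{u_1,u_2\},\ \{v_1,u_3\},\ \{v_2,u_4\},\ \dots,\ \{v_{n-2},u_n\},\ \{v_{n-1},v_n\}
\]
a common neighbour, and attach these neighbours in this order to a path on $n-2$ vertices so that all vertices of the path get degree three.
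Every edge of this tree has a shore of size at most two or a shore $\{v_1,\dots,v_i,u_1,\dots,u_{i+2}\}$, which has porosity two by~\eqref{eq:count}.
Hence $\pmw(B)\le2$.
On the other hand, every decomposition has a shore $\{u,v\}$ of size two.
A perfect matching that does not match $u$ with $v$ shows that its porosity is two.
\end{proof}

\subsection{Computing a decomposition}

It remains to find an ordering as in ii), since the proof above turns it into a decomposition.
We use the greedy algorithm of~\cite{GHW25}.
For each $a\in V_1$ of degree three, start with $P=\{a\}$.
As long as possible, add to $P$ a vertex of $V_1\setminus P$ that has at most one neighbour outside $N(P)$.
If $P$ reaches $V_1$, the order of insertion satisfies ii).

Conversely, let $v_1,\dots,v_n$ satisfy ii).
By Theorem~\ref{thm:hall}\,ii) we have $|N(\{v_1,\dots,v_i\})|=\min\{i+2,n\}$ for all $i$.
So $v_1$ has degree three, and each later $v_i$ has at most one neighbour outside $N(\{v_1,\dots,v_{i-1}\})$.
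In the run that starts with $v_1$, the first $v_i$ not yet in $P$ is therefore always eligible, and this run reaches $V_1$.
This completes the proof of Theorem~\ref{thm:ladder}.

\section{Bipartite graphs of \texorpdfstring{$M$}{M}-perfect matching width at most two}\label{sec:Mwidth}

We first identify the minimal braces on at least eight vertices, and then deduce Theorem~\ref{thm:Mwidth}.

\subsection{Finding the cube or the M\"obius ladder}

The following lemma is known~\cite{CLM15}; we include a proof for completeness.

\begin{lemma}\label{lem:contraction}
If $\partial_B(Z)$ is a non-trivial tight cut of a bipartite matching covered graph $B$, then $B/Z$ is a matching minor of $B$.
\end{lemma}

\begin{proof}
Let $S$ and $R$ be the minority and majority of $Z$.
A perfect matching $M$ matches $S$ with $R\setminus\{x\}$ for some $x\in R$.
We grow a tree from $x$.
While the set $S'$ of vertices of $S$ outside the tree is non-empty, $|N(S')|>|S'|$.
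So some $v\in S'$ has a neighbour in $R$ that is not matched to $S'$, and this neighbour is in the tree.
Attach $v$ to it, and attach the partner of $v$ in $M$ to $v$.
We end with a spanning tree of $B[Z]$ in which all vertices of $S$ have degree two.
Delete the other edges of $B[Z]$, none of which is in $M$, and bicontract the vertices of $S$.
\end{proof}

The next proof examines the tight cuts of a brace minus an edge, a familiar technique from the generation of braces~\cite{McC01,CLM15}.
In a minimal brace the first two of these cuts already determine the graph.

\begin{proposition}\label{prop:cube}
Every brace on at least eight vertices has the cube or $\Mten$ as a matching minor.
\end{proposition}

\begin{proof}
Among the matching minors of the given graph that are braces on at least eight vertices, let $B$ have the fewest edges.
Let $n\ge4$ be the size of its colour classes.
We show that $B$ is the cube or $\Mten$.

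Consider any vertex $a$ and any edge $ab$, and let $B'=B-ab$.
By Theorem~\ref{thm:hall}, $B'$ is matching covered, and by the choice of $B$ it is not a brace.
A non-trivial tight cut of $B'$ is not tight in $B$.
Hence $a$ lies in the minority of one of its shores and $b$ in the minority of the other.
Take a maximal chain $X_1\subset\dots\subset X_k$ of shores of such cuts with $a\in X_1$; note that $b\notin X_k$.
For $1\le i\le k+1$, obtain $B_i$ from $B'$ by contracting $X_{i-1}$ (if $i>1$) and $\overline{X_i}$ (if $i\le k$).
A non-trivial tight cut of $B_i$ would separate $a$ from $b$ in $B'$ and so extend the chain.
Thus $B_i$ is a brace.
By Lemma~\ref{lem:contraction} and the choice of $B$, \emph{each $B_i$ is $C_4$ or $K_{3,3}$}.

\begin{claim}
$B$ is cubic.
\end{claim}

If $B_1=C_4$, then $a$ has degree three in $B$.
If $B_1=K_{3,3}$, then $a$ has degree four in $B$, and the other vertex $a'$ in the minority of $X_1$ satisfies $N(a')=N(a)\setminus\{b\}$.
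If $a$ had degree four, its four edges would thus give four different vertices $a'$.
Together with $a$ these are five vertices with only four neighbours, which is impossible.
This proves the claim.

\medskip
If $n=4$, then $B$ is the cube, so let $n\ge5$.
By Theorem~\ref{thm:hall}\,ii), no two vertices of $B$ have the same neighbourhood.
Call a path $u_1au_2$ \emph{open} if $a$ is the only common neighbour of $u_1$ and $u_2$.

\begin{claim}\label{cl:square}
If $u_1au_2$ is open, then some $4$-cycle avoids $\{a\}\cup N(a)$ and has two opposite vertices that are adjacent to $u_1$ and $u_2$, respectively.
\end{claim}

Let $b$ be the third neighbour of $a$, and consider the chain for $ab$.
Then $B_1=C_4$ and $X_1=\{a,u_1,u_2\}$.
Since $B'/X_1$ has at least eight vertices, $k\ge2$.
The set $X_2\setminus X_1$ contains equally many vertices of both colours.
Those with the colour of $a$ are in the minority of $X_2$, so all their neighbours lie in $X_2$.
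If $B_2=C_4$, then $X_2\setminus X_1$ has two vertices, and the one with the colour of $a$ is adjacent to both $u_1$ and $u_2$.
But the path is open, so $B_2=K_{3,3}$ and $X_2\setminus X_1$ induces a $4$-cycle.
Its two vertices with the colour of $a$ have their third neighbours in $\{u_1,u_2\}$.
These neighbours differ because the neighbourhoods do.
This proves the claim.

\medskip
Fix a vertex $a$.
Suppose that any two of its neighbours have a further common neighbour.
The three vertices so obtained are distinct, as none has neighbourhood $N(a)$.
Then $|N(N(a))|=4$, contrary to Theorem~\ref{thm:hall}\,ii).
So we can write $N(a)=\{u_1,u_2,b\}$ with $u_1au_2$ open.
Let $C=vuv'u'$ be a $4$-cycle as in Claim~\ref{cl:square}, with
\[
N(u_1)=\{a,v,w_1\}\qquad\text{and}\qquad N(u_2)=\{a,v',w_2\}.
\]
The vertices $a,v,v',w_1,w_2$ are distinct.

As $N(v)=\{u_1,u,u'\}$, the path $au_1v$ is open too.
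By Claim~\ref{cl:square}, some $4$-cycle $C'$ avoids $a$, $u_1$ and $v$ and has opposite vertices $p\in\{b,u_2\}$ and $q\in\{u,u'\}$.
Since $C'$ contains $q$ but not $v$, it contains $v'$.
Hence $p\in N(v')=\{u_2,u,u'\}$, that is, $p=u_2$.
Since $C'$ contains $u_2$ but not $a$, it contains $w_2$.
Thus $w_2$ is adjacent to $u$ or $u'$, and by symmetry so is $w_1$.
Each of $u,u'$ has only one neighbour outside $C$, so we may assume that $w_2u$ and $w_1u'$ are edges.
Now
\[
N(\{u_1,u_2,u,u'\})=\{a,v,v',w_1,w_2\},
\]
and Theorem~\ref{thm:hall}\,ii) forces $n=5$.
Consequently $N(b)=\{a,w_1,w_2\}$, and $B$ consists of the cycle $a\,u_1\,v\,u\,w_2\,b\,w_1\,u'\,v'\,u_2$ and its long diagonals.
\end{proof}

\subsection{The characterisation}

Let $B$ be a bipartite graph with a perfect matching.
Deleting the edges that lie in no perfect matching changes no porosity.
The components that remain are matching covered, and they are $M$-conformal for every $M$.
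By the \emph{braces of $B$} we mean the braces of these components.

\begin{proof}[Proof of Theorem~\ref{thm:Mwidth}]
First note that
\begin{equation}\label{eq:big}
\Mpmw{M'}(H)>2\quad\text{for every brace $H$ with $|V(H)|\ge8$ and every $M'$.}
\end{equation}
Indeed, an $M'$-decomposition of $H$ has a large shore.
This shore is a union of edges of $M'$, so it has equally many vertices of both colours.
By Lemma~\ref{lem:cut} its porosity exceeds two.

The implications i)\,$\Rightarrow$\,iv) and ii)\,$\Rightarrow$\,iii) now follow from~\eqref{eq:big}, Observation~\ref{obs:red} and Corollary~\ref{cor:mono}.
Lemma~\ref{lem:contraction} and Proposition~\ref{prop:cube} give iii)\,$\Rightarrow$\,iv), and ii)\,$\Rightarrow$\,i) is trivial.

For iv)\,$\Rightarrow$\,ii), fix $M$.
On at most six vertices, every edge of a decomposition adapted to a perfect matching has a shore of size at most two.
By Lemma~\ref{lem:glue}\,ii) and induction, each of the components above therefore has an $M$-decomposition of width at most two.
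We combine these trees two at a time: subdivide an inner edge of each, or its only edge if it has just two leaves, and join the two new vertices.
No perfect matching has an edge between different components, so the width stays at most two.
\end{proof}

Finally, suppose that $B$ has a perfect matching other than $M$, and let $uv\in M$ be an edge it misses.
Then $\{u,v\}$ is a shore of porosity two in every $M$-decomposition, so both inequalities in Theorem~\ref{thm:Mwidth} may be written as equalities.
If $M$ is the only perfect matching, then the shores of inner edges have porosity zero and $\Mpmw{M}(B)=1$.

\end{document}
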